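\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Mh{{\mathcal{M}_h}}
\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\O{\mathrm{O}}
\def\rS{\mathrm{S}}
\def\f{\mathbf{f}}
\def\g{\mathbf{g}}
\def\y{\mathbf{y}}
\def\id{\mathrm{id}}
\def\Lip{{W^{1,\infty}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries Bijectivity and Mesh-Independent Convergence\\ of the Discrete Authalic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the discrete authalic flow of Liu, Sakai and Yueh, run with a small time step that does not depend on the mesh, computes bijective parameterizations converging to an area-preserving diffeomorphism. The iteration may start from the interpolant of any smooth diffeomorphism between closed oriented surfaces of equal area, on any sufficiently fine quasi-uniform triangulation of size $h$. After $\O(\log(1/h))$ steps it yields a piecewise linear homeomorphism with uniformly shape-regular image. This map has $L^2$ area distortion $\O(h)$ and lies within $\O(h^{1-\epsilon})$ of an area-preserving diffeomorphism in the Lipschitz norm. Nothing is assumed about the image meshes, and no barrier or fold repair is used. The result holds in every dimension and, by reflection, gives disk parameterizations of open surfaces. The main tool is a weighted estimate with constant tending to one, which shows that the area error cannot concentrate on a few triangles.
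\end{abstract}

\section{Introduction}\label{sec:1}

A parameterization identifies a surface with a canonical one, such as a sphere or a torus, so that data on different shapes can be compared in the same coordinates. When the data are densities or samples, the identification should preserve area. Area-preserving (authalic) diffeomorphisms exist by Moser's theorem~\cite{Mose65}. On triangular meshes they are approximated by diffusion~\cite{ChRy18}, by optimal transport~\cite{GuLS16}, or by minimizing the stretch energy $E_\rS(f)=\int J_f^2$, where $J_f$ is the area ratio~\cite{YuLW19,Yueh23}. One wants three things from such a method. Its output should be a bijection, it should approach an area-preserving diffeomorphism under refinement, and it should take few iterations.

For planar convex combination maps, bijectivity is the theorem of Tutte and Floater~\cite{Floa03}. For circle packings, convergence to the conformal map is the theorem of Rodin and Sullivan~\cite{RoSu87}. Less is known for the stretch energy. On a fixed mesh, several descent methods approach critical points~\cite{LiYu24,SuYu24}, but a discrete critical point need not be injective or nearly area-preserving. Folded triangles do occur. They are removed afterwards~\cite{LiYu25} or prevented by adding a barrier to the energy~\cite{LLTW26}.

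Liu, Sakai and Yueh~\cite{LiSY26} began the study of the refinement limit. They consider a class $\mathcal A_h$ of piecewise linear (PL) homeomorphisms whose image meshes are shape-regular, have size $\O(h)$, and project bijectively onto the target. They show that almost minimizers in $\mathcal A_h$ have $L^2$ area distortion $\O(h)$. They also introduce an algorithm, the discrete authalic flow, and prove that its accumulation points are critical when the time step is below a mesh-dependent threshold. These two results are not linked: the iterates are not shown to lie in $\mathcal A_h$ or to be almost minimizers. The energy sees only areas, so it gives no bound on the shapes of the image triangles, and they leave this geometric control as an open question.

Two later papers go further. Liu~\cite{Liu26a} proves $\Gamma$-convergence of the discrete energy on homeomorphisms. In~\cite{Liu26b}, Liu shows that the smooth authalic flow on a closed surface converges exponentially, and that the algorithm follows it in $L^2$ with error $Ce^{CT}h$ up to time $T$. Stopping at a small multiple of $\log(1/h)$ then gives $L^2$ convergence of the maps. This is the closest earlier result. It uses time steps $\O(h^5)$ (see~\cite[Lemma~4]{Liu26b}), hence at least of order $h^{-5}$ iterations, whereas the experiments in~\cite{LiSY26} take fewer than a hundred. Its rate is limited by the factor $e^{CT}$, and convergence in $L^2$ implies neither injectivity nor a bound on shapes.

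In this paper we prove all three properties for the unmodified fixed-step algorithm of~\cite{LiSY26} on closed surfaces. In particular, the geometric control assumed there becomes a conclusion.

\subsection{Main results}
Let $f_0:\M\to\N$ be any smooth orientation-preserving diffeomorphism between closed connected surfaces of equal area. There is $\delta_0>0$, independent of the mesh size, such that the following holds for each fixed time step $\delta\le\delta_0$. Run the discrete authalic flow from the interpolant of $f_0$ on a fine, shape-regular, quasi-uniform mesh $\Mh$. After $k=\O(\log(1/h))$ steps,
\begin{gather*}
f_h^{(k)}\text{ is a PL homeomorphism in }\mathcal A_h,\\
\big\|f_h^{(k)}-f^{(\infty)}\big\|_\Lip\le C_\epsilon h^{1-\epsilon},\qquad
\big\|J_{f_h^{(k)}}-1\big\|_{L^2(\Mh)}\le Ch
\end{gather*}
for every $\epsilon>0$. Here $f^{(\infty)}$ is an area-preserving $C^2$ diffeomorphism determined by $f_0$ and $\delta$ alone. In particular, every single triangle has area ratio $1+\O(h^{1-\epsilon})$. The rate for the maps is optimal up to $\epsilon$, since PL approximation is only first order in $\Lip$. See Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}, which also cover all dimensions $d\ge2$, graded meshes, inexact initial maps and time steps tending to zero.

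The constants need not be known in order to stop. If the iteration ends when the energy first decreases by at most $h^2$, then it ends after $\O(\log(1/h))$ steps with a homeomorphism of $L^2$ area distortion $\O(h)$; see Theorem~\ref{thm:stop}. Corollary~\ref{cor:disk} treats simply connected open surfaces.

The main difficulty is that an area error of size one on a single triangle has $L^2$ norm of order $h$. Even an optimal $L^2$ estimate therefore cannot exclude folds. Nor can one rely on contraction. The linearized scheme is an Uzawa iteration (compare~\cite{NoPy04}) for linear displacements and constant pressures, and this pair is not inf-sup stable. A maximum-norm estimate that loses a constant in each step would lose a power of $h$ over the run. We show instead that the principal part of one step has norm at most $1+Ch/r$ in an $L^2$ space with a weight concentrated at scale $r$ (Lemma~\ref{lem:key}). Over $K$ steps, a triangle is then affected mainly by the errors within distance $\O(Kh)$ of it.

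The weights come from the maximum-norm theory of Natterer~\cite{Natt75} and Nitsche~\cite{Nits77}, and we use superapproximation as in~\cite{NiSc74}. As in~\cite{Liu26b}, the discrete and smooth area ratios are compared at the same point of the target. Working on the computed mesh and recovering its regularity by induction is in the spirit of Bai and Li~\cite{BaLi24}.

\subsection{Organization}
Section~\ref{sec:2} proves that the algorithm, applied to smooth maps, converges to an area-preserving diffeomorphism. Section~\ref{sec:3} derives error equations for one simplicial step, and Section~\ref{sec:4} estimates them in weighted norms. Section~\ref{sec:5} proves the main results. Section~\ref{sec:6} states what remains open.

\section{Authalic flow and its quasi-implicit iteration}\label{sec:2}
A fixed time step does not resolve the authalic flow as $h\to0$. In this section we construct the correct comparison object, which is discrete in time and smooth in space.

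\subsection{Notation and elementary estimates}
Throughout, $\M,\N\subset\R^n$ are smooth, closed, connected, oriented manifolds of dimension $d\ge2$ with $|\M|=|\N|$, and area means $d$-dimensional volume. We fix a smooth orientation-preserving diffeomorphism $f_0:\M\to\N$ and set $\rho_0=J_{f_0}\circ f_0^{-1}$, so that $\int\rho_0^{-1}=|\N|$. Integrals are over $\N$ unless indicated otherwise, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\N)$.

Let $\pi$ be the closest-point projection onto $\N$ and $P(y)$ the orthogonal projection onto $T_y\N$. For small $z\in\R^n$, set
\[
\Psi(y,z)=\pi\big(y+P(y)z\big)=y+P(y)z+\O(|z|^2).
\]
For $\phi:\N\to\R^n$, the rows of the matrix $\nabla\phi$ are the tangential gradients of the components, and $\dv\phi=\tr\nabla\phi$. The Laplace--Beltrami operator $\Delta$ acts componentwise. For scalar $g$ we have $(\nabla g,\phi)=-(g,\dv P\phi)$.

A tangent field $V$ satisfies the Bochner identity
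\[
\dv(V\dv V-\nabla_VV)=(\dv V)^2-\tr(\nabla V\nabla V)-\mathrm{Ric}(V,V),
\]
where $\nabla_VV$ is the covariant derivative. Integrating against $0\le\chi\in C^1$ gives, for tangent $V\in H^1$,
\begin{equation}\label{eq:null}
\Big|\int\chi\big((\dv V)^2-\tr(\nabla V\nabla V)\big)\Big|\le C\int(\chi+|\nabla\chi|)\,|V|\,(|V|+|\nabla V|).
\end{equation}
Since $\tr(\nabla V\nabla V)\le|\nabla V|^2$ and $|\nabla(P\phi)|\le|\nabla\phi|+C|\phi|$, every $\phi\in H^1(\N;\R^n)$ satisfies
\begin{equation}\label{eq:div}
\int\chi(\dv P\phi)^2\le\int\chi|\nabla\phi|^2+C\int(\chi+|\nabla\chi|)\,|\phi|\,(|\phi|+|\nabla\phi|).
\end{equation}
It is essential below that the leading constant here is one.

\begin{lemma}\label{lem:comp}
\textup{(i)} A map $\Phi:\N\to\N$ with $\|\Phi-\id\|_\Lip$ sufficiently small is an orientation-preserving bi-Lipschitz homeomorphism.

\textup{(ii)} Let $g_{k+1}=\Phi_k\circ g_k$ and $\tilde g_{k+1}=\tilde\Phi_k\circ\tilde g_k$ be maps from $\M$ to $\N$. Suppose that $\|g_0\|_\Lip$, $\|\tilde g_0\|_\Lip$, $\sum_k\|\Phi_k-\id\|_{C^2}$ and $\sum_k\|\tilde\Phi_k-\id\|_\Lip$ are at most $A$. Then
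\[
\|\tilde g_k-g_k\|_\Lip\le C_A\Big(\|\tilde g_0-g_0\|_\Lip+\sum_{j<k}\|\tilde\Phi_j-\Phi_j\|_\Lip\Big).
\]
\end{lemma}

\begin{proof}
(i) Geodesic and Euclidean distances on $\N$ are comparable, so $|\Phi(y)-\Phi(y')|\ge|y-y'|/2$. Invariance of domain shows that $\Phi$ is onto, and $\Phi$ is homotopic to the identity.

(ii) Both sequences are uniformly Lipschitz. Extend $v_k=\Phi_k-\id$ to $\R^n$ with comparable $C^2$ norm, and write
\[
\tilde g_{k+1}-g_{k+1}=(\tilde g_k-g_k)+(v_k\circ\tilde g_k-v_k\circ g_k)+(\tilde\Phi_k-\Phi_k)\circ\tilde g_k.
\]
The middle term has norm at most $C_A\|v_k\|_{C^2}\|\tilde g_k-g_k\|_\Lip$. Apply Gronwall's inequality.
\end{proof}

\subsection{Authalic flow}
The authalic flow is the $L^2$-gradient flow of half the stretch energy~\cite{LiSY26}:
\[
\partial_tf_t=(\rho_t\nabla\rho_t)\circ f_t,\qquad\rho_t=J_{f_t}\circ f_t^{-1}.
\]
For surfaces, the next lemma is~\cite[Lemma~1 and Theorem~2]{Liu26b}. The reduction to a scalar diffusion goes back to~\cite{EvSG05}; see also~\cite{IaPS19}. We recall the argument, which works in every dimension.

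\begin{lemma}\label{lem:flow}
The flow exists for all $t\ge0$ and converges smoothly to an area-preserving diffeomorphism $f_\infty$. There is $\lambda_0>0$ such that $\|\log\rho_t\|_{C^j}\le C_je^{-2\lambda_0t}$ for every $j$.
\end{lemma}

\begin{proof}
Solve $\partial_t\rho=\rho^2\Delta\rho$, that is, $\partial_t\rho^{-1}=\dv(\rho^2\nabla\rho^{-1})$. The maximum principle keeps $\rho_t$ between $\min\rho_0$ and $\max\rho_0$. H\"older and Schauder estimates~\cite{LaSU68} then give a global solution with every derivative bounded uniformly in time. The integral $\int\rho^{-1}=|\N|$ is conserved, so $1$ is the mean of $\rho$ with respect to the weight $\rho^{-1}$. By Poincar\'e's inequality,
\[
\frac{d}{dt}\int\frac{(\rho-1)^2}{\rho}=-2\int\rho|\nabla\rho|^2\le-c\int\frac{(\rho-1)^2}{\rho}.
\]
Linear parabolic estimates for $\rho-1$ transfer this decay to every $C^j$ norm. Define $f_t$ by integrating the field $\rho_t\nabla\rho_t$. The equation for $\rho^{-1}$ is the continuity equation of this field, so $J_{f_t}=\rho_t\circ f_t$. The field decays exponentially in every $C^j$, which gives the limit.
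\end{proof}

\subsection{Convergence of the smooth iteration}
We denote the time step by $\delta$. Starting from $\rho^{(0)}=\rho_0$ and $f^{(0)}=f_0$, define $W^{(k)}:\N\to\R^n$ by
\begin{equation}\label{eq:smooth}
\delta^{-1}\big(W^{(k)}/\rho^{(k)},\phi\big)+\big(\rho^{(k)}\nabla W^{(k)},\nabla\phi\big)+\big(\rho^{(k)},\dv P\phi\big)=0\qquad\text{for all }\phi\in H^1,
\end{equation}
and set
\[
\Phi^{(k)}=\Psi(\cdot,W^{(k)}),\qquad f^{(k+1)}=\Phi^{(k)}\circ f^{(k)},\qquad\rho^{(k+1)}\circ\Phi^{(k)}=\rho^{(k)}J_{\Phi^{(k)}}.
\]
As long as the $\Phi^{(k)}$ are diffeomorphisms, all these objects are smooth, $\rho^{(k)}\circ f^{(k)}=J_{f^{(k)}}$, and $\int1/\rho^{(k)}=|\N|$.

\begin{theorem}\label{thm:smooth}
There are $\delta_1,\lambda,C>0$ such that, for $0<\delta\le\delta_1$, every $\Phi^{(k)}$ is a diffeomorphism and
\begin{equation}\label{eq:decay}
\|\log\rho^{(k)}\|_{C^2}+\delta^{-1}\|W^{(k)}\|_{C^2}\le Ce^{-\lambda k\delta}.
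\end{equation}
The maps $f^{(k)}$ converge to an area-preserving $C^2$ diffeomorphism $f^{(\infty)}$, and
\[
\|f^{(k)}-f^{(\infty)}\|_{C^2}\le Ce^{-\lambda k\delta},\qquad\|f^{(\infty)}-f_\infty\|_{C^1}\le C\delta.
\]
\end{theorem}

\begin{proof}
Fix an even integer $s>d/2+2$, and write $\Lambda=(1-\Delta)^{1/2}$ and $|g|_j=\|\Lambda^jg\|$. We drop the index $k$ and mark step $k+1$ by a superscript $+$. Put
\begin{gather*}
u=\log\rho^{(k)},\qquad\bar u=\log\rho_{k\delta},\qquad\bar W=\delta e^{2\bar u}\nabla\bar u,\qquad\bar\Phi=\Psi(\cdot,\bar W),\\
q=u-\bar u,\qquad w=W-\bar W,\qquad\xi=e^{-\lambda_0k\delta},\qquad Z=|q|_s+\delta\xi.
\end{gather*}
By Lemma~\ref{lem:flow}, the functions $\bar u$, $\bar u^+$ and $\bar W/\delta$ are $\O(\xi^2)$ in every $C^j$. In the same norms, $\bar\Phi$ differs by $\O(\delta^2\xi^2)$ from the exact flow map over one step. Hence
\begin{equation}\label{eq:defect}
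\bar u^+\circ\bar\Phi=\bar u+\log J_{\bar\Phi}+\O(\delta^2\xi^2).
\end{equation}
We assume inductively that $|q|_s\le\sqrt\delta$, so that $Z\le2\sqrt\delta$. Initially $q=0$.

\emph{The elliptic equation.} Dividing the strong form of \eqref{eq:smooth} by $\rho^{(k)}$ gives
$\delta^{-1}e^{-2u}W-\Delta W-(\nabla W)\nabla u=\nabla u$. With $\mu=e^{-2\bar u}$, it follows that
\begin{gather}
\delta^{-1}\mu w-\Delta w-\nabla q=F_0+F_1,\label{eq:w}\\
F_0=\delta^{-1}\mu(1-e^{-2q})W+(\nabla W)\nabla\bar u+\Delta\bar W,\qquad F_1=(\nabla W)\nabla q.\notag
\end{gather}
For $j\in\{0,s\}$ let $D_j=\delta^{-1}(\mu\Lambda^jw,\Lambda^jw)+\|\nabla\Lambda^jw\|^2$, and put $B=\xi Z+\sqrt{D_s}$. Then $|w|_j^2\le C\delta D_j$, $|w|_{j+1}^2\le CD_j$, and $|W|_s\le C(\delta\xi+\sqrt{\delta D_s})$. Since $H^s$ and $H^{s-1}$ are algebras and $|q|_s\le\sqrt\delta$,
\[
|F_0|_s\le CB,\qquad|F_1|_{s-1}\le C\delta B.
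\]
The function $q$ vanishes somewhere, because $\int e^{-u}=\int e^{-\bar u}$. Thus \eqref{eq:w} gives
\begin{equation}\label{eq:poincare}
|q|_s\le C|\nabla q|_{s-1}\le C(\delta^{-1}|w|_{s-1}+B).
\end{equation}

Apply $\Lambda^j$ to \eqref{eq:w} and test with $\Lambda^jw$. For $j=s$, commuting $\Lambda^s$ with $\mu$, $\nabla$ and $\dv P$ costs at most $C(\delta^{-1}|w|_{s-1}+|q|_s)|w|_s$. By \eqref{eq:poincare},
\[
\big|D_j+(\Lambda^jq,\Lambda^j\dv Pw)\big|\le CB\sqrt{\delta D_s}+C_0\delta^{-1}|w|_{s-1}|w|_s,
\]
and the last term is absent for $j=0$. By interpolation we can fix $A$, independent of $\delta$ and $k$, so that this term is at most $(D_s+AD_0)/16$. Set
\[
(g,g')_*=(\Lambda^sg,\Lambda^sg')+A(g,g'),\qquad H=|q|_*^2,\qquad D=D_s+AD_0.
\]
For small $\delta$, Young's inequality and \eqref{eq:div}, applied to $\Lambda^jw$, give
\[
|D+(q,\dv Pw)_*|\le\tfrac18D+C\delta\xi Z^2,\qquad|\dv Pw|_*^2\le(1+C\sqrt\delta)D.
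\]
Together with \eqref{eq:poincare}, these imply
\begin{equation}\label{eq:three}
D\le CZ^2,\qquad|q+\dv Pw|_*^2\le H-\tfrac12D+C\delta\xi Z^2,\qquad\delta H\le CD+C\delta\xi Z^2.
\end{equation}
In particular $|W|_{s+1}\le C\sqrt\delta$, so $\Phi$ is a diffeomorphism.

\emph{The update.} The quantity $\log J_\Phi$ is a smooth function of $(y,W,\nabla W)$ with linear part $\dv PW$. Subtracting \eqref{eq:defect} from $u^+\circ\Phi=u+\log J_\Phi$ therefore gives $q^+\circ\Phi=q+\dv Pw+R$, where
\[
|R|_s\le C\big((\delta\xi+|w|_{s+1})|w|_{s+1}+\xi|w|_s+\delta^2\xi^2\big)\le C\big(D+\xi\sqrt{\delta D}+\delta\xi Z\big)\le CZ.
\]
Moreover, $|g|_*\le(1+C|W|_s)|g\circ\Phi|_*$ for every $g$. Indeed, $|g|_*$ is the corresponding norm of $g\circ\Phi$ for the metric pulled back by $\Phi$. This metric differs from the original one by $\O(|W|_s)$ in $H^{s-1}$. The two Laplacians therefore differ by $\O(|W|_s)$ as operators $H^j\to H^{j-2}$ for $2\le j\le s$, and the area elements differ by $\O(|W|_s)$ uniformly. Using $Z\le2\sqrt\delta$, we obtain
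\[
H^+\le H-\tfrac12D+C\big(\delta\xi Z^2+Z|R|_s+|W|_sZ^2\big)\le H-\tfrac14D+C\delta(\xi+\delta)Z^2.
\]
The last inequality of \eqref{eq:three} now gives, for small $\delta$,
\[
H^++\tfrac18D\le(1-c\delta+C\delta\xi)H+C\delta^3\xi^2.
\]
Choose $\lambda=\min(c/4,\lambda_0/2)$. Since $\sum_k\delta\xi\le C$, Gronwall's inequality yields
\[
e^{2\lambda k\delta}H^{(k)}+\sum_{j<k}e^{2\lambda j\delta}D^{(j)}\le C\delta^2.
\]
This closes the induction for small $\delta$. It gives \eqref{eq:decay} because $H^s\subset C^2$, and it gives $\sum_k|w^{(k)}|_s\le C\delta$ by the Cauchy--Schwarz inequality.

\emph{The maps.} We have $\sum_{j\ge k}\|\Phi^{(j)}-\id\|_{C^2}\le Ce^{-\lambda k\delta}$. By the chain rule, the $f^{(k)}$ are uniformly bi-Lipschitz, are bounded in $C^2$, and converge in $C^2$ at this rate. The limit is area-preserving by \eqref{eq:decay}. Lemma~\ref{lem:comp}(ii), applied to $\Phi^{(k)}$ and the exact flow maps, gives $\|f^{(k)}-f_{k\delta}\|_{C^1}\le C\delta$.
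\end{proof}

\section{Discrete authalic flow on the image mesh}\label{sec:3}
In this section we view one step of the algorithm as a finite element approximation of \eqref{eq:smooth} on the current image mesh.

\subsection{Simplicial maps and the algorithm}
\begin{assumption}\label{ass:mesh}
The simplicial manifold $\Mh$ has its vertices on $\M$, and the closest-point projection $\pi_\M:\Mh\to\M$ is a homeomorphism. Every $d$-simplex $\tau$ satisfies $\operatorname{diam}\tau\le C_{\rm sh}\operatorname{inrad}\tau$.
\end{assumption}

Let $h\le1$ and $h_{\min}$ be the largest and smallest diameters of these simplices. A family of meshes is \emph{quasi-uniform} if $h/h_{\min}$ is bounded. We use $\pi_\M$ to regard maps on $\Mh$ as maps on $\M$.

Let $f_h:\Mh\to\R^n$ be a simplicial map with vertex values $\f=(f_i)$ on $\N$. Its area ratio on $\tau$ is $J_\tau=|f_h(\tau)|/|\tau|$, and $E_\rS(f_h)=\sum_\tau J_\tau^2|\tau|$. The lumped mass matrix and the stretch Laplacian are given by
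\[
M_{ii}=\frac1{d+1}\sum_{\tau\ni v_i}|\tau|,\qquad\langle L_\rS\psi,\phi\rangle=\sum_\tau J_\tau\int_{f_h(\tau)}\nabla\psi:\nabla\phi.
\]
Here $\langle\psi,\phi\rangle=\sum_i\psi_i\cdot\phi_i$, and in the integral the vertex values are extended affinely to the flat simplex $f_h(\tau)$. One step of the discrete authalic flow~\cite[Algorithm~1]{LiSY26} is
\begin{equation}\label{eq:alg}
(\g_{T\N})_i=P(f_i)(L_\rS\f)_i,\qquad(M+\delta L_\rS)\,\y=\g_{T\N},\qquad f_i^+=\Psi(f_i,-\delta\y_i).
\end{equation}

We call $f_h$ \emph{$\kappa$-regular} if its singular values on every simplex lie in $[1/\kappa,\kappa]$ and $\pi\circ f_h:\Mh\to\N$ is an orientation-preserving homeomorphism. Such a map is a PL homeomorphism onto its image. For surfaces in $\R^3$, it belongs to the class $\mathcal A_h$ of~\cite{LiSY26}, with constants determined by $\kappa$ and $C_{\rm sh}$.

Until Theorem~\ref{thm:main}, the source enters only through $\rho_0$ and through $\Mh$ as an abstract complex of shape-regular Euclidean simplices. Constants may depend on $\N$, $\rho_0$, $C_{\rm sh}$ and $\kappa$, but not on $h$, $\delta$ or $k$.

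\subsection{Finite elements on the image mesh}
Let $f_h$ be $\kappa$-regular and $h$ small. Each $f_h(\tau)$ is shape-regular with vertices on $\N$, so its plane makes an angle $\O(h)$ with the nearby tangent spaces. Hence $\pi$ maps it diffeomorphically onto a curved simplex $T$, with uniform $C^2$ bounds for the map and its inverse. These simplices triangulate $\N$.

Let $V_h$ consist of the maps $\phi:\N\to\R^n$ for which $\phi\circ\pi\circ f_h$ is simplicial. We identify them with their vertex values and write $I$ for nodal interpolation. Let $[g]$ denote the piecewise constant function equal to $\|g\|_{W^{1,\infty}(T)}$ on each $T$. The usual estimates on a flat simplex (compare~\cite[Section~4]{DzEl13}) give, on each $T$ and for $\phi\in V_h$,
\begin{gather}
|g-Ig|+h[g-Ig]\le Ch^2\|g\|_{C^2(T)},\qquad[Ig]\le C[g],\label{eq:interp}\\
|\nabla^2\phi|\le C|\nabla\phi|,\qquad\sup_T|\nabla^j\phi|^2\le\frac C{|T|}\int_T|\nabla^j\phi|^2\quad(j=0,1).\label{eq:inverse}
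\end{gather}
The map $X=I(\id)$ is the inverse of $\pi$ on the image mesh, so $\nu=X-\id$ is a normal field. From \eqref{eq:interp} and the derivative of $P\nu=0$,
\begin{equation}\label{eq:nu}
|\nu|+h|\nabla\nu|+|P\nabla\nu|\le Ch^2,\qquad\text{and hence}\qquad\nabla X^\top\nabla X=P+\O(h^2).
\end{equation}
Define $\rho_h$ on $\N$ by $\rho_h\circ\pi\circ f_h=J_{\pi\circ f_h}$. By \eqref{eq:nu}, $\rho_h=J_\tau(1+\O(h^2))$ on $T$.

\subsection{Error equations}
Fix $k$ and drop it from the notation for the simplicial iterate $f_h$ and for the smooth quantities $\rho,W,\Phi$. Let $W_h\in V_h$ have vertex values $-\delta\y_i$. From now on,
\[
q=\log(\rho_h/\rho),\qquad w=W_h-IW,\qquad\gamma=e^{-\lambda k\delta},\qquad a=\delta\gamma.
\]
By Theorem~\ref{thm:smooth}, $\|\log\rho\|_{C^2}\le C\gamma$, $\|W\|_{C^2}\le Ca$, and $\sum_ka\le C$. In the rest of this section and in Section~\ref{sec:4} we assume, for a parameter $\eta$, that
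\begin{equation}\label{eq:hyp}
f_h\text{ is $\kappa$-regular},\qquad h\le\delta\le\delta_0,\qquad\max(h,\|q\|_{L^\infty})\le\eta\le\eta_0,
\end{equation}
where $\delta_0\le\min(\delta_1,1)$ and $\eta_0$ are sufficiently small constants. Section~\ref{sec:5} verifies \eqref{eq:hyp} by induction.

\begin{lemma}\label{lem:matrix}
For $\psi,\phi\in V_h$,
\begin{gather}
\big|\langle M\psi,\phi\rangle-(\psi/\rho_h,\phi)\big|+\big|\langle L_\rS\psi,\phi\rangle-(\rho_h\nabla\psi,\nabla\phi)\big|\le Ch^2\int[\psi][\phi],\label{eq:matrix}\\
\big|\langle\g_{T\N},\phi\rangle-(\rho_h,\dv P\phi)\big|\le C\int(h^2+h|q|)[\phi].\label{eq:force}
\end{gather}
\end{lemma}

\begin{proof}
We have $\langle M\psi,\phi\rangle=\int I(\psi\cdot\phi)/\rho_h$, so \eqref{eq:matrix} follows from \eqref{eq:interp}--\eqref{eq:nu}.

Now let $\psi=I(P\phi)$, so that $\langle\g_{T\N},\phi\rangle=\langle L_\rS X,\psi\rangle$. We apply \eqref{eq:matrix} and expand
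\[
\nabla X:\nabla\psi=\dv P\phi+\dv(\psi-P\phi)+\nabla\nu:\nabla\psi.
\]
The last two terms are $\O(h[\phi])$. In their integrals we may therefore replace $\rho_h$ by $\rho$ at the cost $C\int h|q|[\phi]$. Integration by parts gives $|(\rho,\dv(\psi-P\phi))|\le C\int|\psi-P\phi|\le Ch^2\int[\phi]$. Finally,
\[
\nabla\psi=P\nabla\phi+(\nabla P)\phi+\O(h[\phi]).
\]
By \eqref{eq:nu}, the products of $\nabla\nu$ with the first and third terms are $\O(h^2[\phi])$. For the second term, integrate by parts and use $|\nu|\le Ch^2$.
\end{proof}

The first error equation determines $w$ from $q$.

\begin{lemma}\label{lem:E1}
Let $\mu=1/(\rho\rho_h)$ and $G=a|q|+\eta(|q|+[w])+ha+h^2$. For all $\phi\in V_h$,
\begin{equation}\label{eq:E1}
\big|\delta^{-1}(\mu w,\phi)+(\nabla w,\nabla\phi)+(q,\dv P\phi)\big|\le C\int\Big(\gamma(|q|+[w])|\phi|+G[\phi]\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:alg},
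\begin{equation}\label{eq:discrete}
\delta^{-1}\langle MW_h,\phi\rangle+\langle L_\rS W_h,\phi\rangle+\langle\g_{T\N},\phi\rangle=0.
\end{equation}
Lemma~\ref{lem:matrix}, \eqref{eq:interp}, $\rho_h=\rho(1+q+\O(q^2))$ and $h\le\delta$ give
\begin{align*}
\delta^{-1}\langle MW_h,\phi\rangle&=\delta^{-1}(W/\rho+w/\rho_h,\phi)+\O\Big(\int\gamma|q||\phi|+\int(h^2+h[w])[\phi]\Big),\\
\langle L_\rS W_h,\phi\rangle&=(\rho\nabla(W+w),\nabla\phi)+\O\Big(\int\big((|q|+h^2)(a+[w])+ha\big)[\phi]\Big),\\
\langle\g_{T\N},\phi\rangle&=(\rho+\rho q,\dv P\phi)+\O\Big(\int(q^2+h|q|+h^2)[\phi]\Big).
\end{align*}
Add these and subtract \eqref{eq:smooth}. This shows that
\[
\delta^{-1}(w/\rho_h,\phi)+(\rho\nabla w,\nabla\phi)+(\rho q,\dv P\phi)
\]
is bounded in absolute value by the right-hand side of \eqref{eq:E1}. Now replace $\phi$ by $I(\phi/\rho)$. Its value is $\phi/\rho+\O(h^2[\phi])$ and its gradient is $\nabla\phi/\rho+\O(\gamma|\phi|+h[\phi])$, so the new errors obey the same bound.
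\end{proof}

The second error equation describes the next iterate.

\begin{lemma}\label{lem:E2}
Suppose also that $[w]\le\eta$. Then $\pi\circ f_h^+=\Phi_h\circ\pi\circ f_h$ for an orientation-preserving homeomorphism $\Phi_h$ of $\N$ with $[\Phi_h-\Phi]\le C([w]+h)$. On each image simplex, the singular values of $f_h^+\circ f_h^{-1}$ differ from $1$ by at most $2\|\nabla(\Phi-\id)\|_{L^\infty}+C\eta$. Moreover,
\begin{equation}\label{eq:E2}
q^+\circ\Phi_h=q+\dv Pw+R,\qquad|R|\le C\big(\gamma|w|+(a+\eta)[w]+ha\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Phi=\Psi(\cdot,W+w)$ and $v=\tilde\Phi-\id$, so that $\|v\|_{C^2(T)}\le C(a+[w])$. Since $W+w=W_h$ at the vertices, $f_h^+=(I\tilde\Phi)\circ\pi\circ f_h$. Thus $f_h^+\circ f_h^{-1}=\id+(Iv)\circ\pi$, and the claim on singular values follows from \eqref{eq:interp}.

Set $\Phi_h=\pi\circ I\tilde\Phi$. Using $P\nu=0$, we write
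\[
I\tilde\Phi=\big(\tilde\Phi+\nu-P(\tilde\Phi)\nu\big)+\big(P(\tilde\Phi)-P\big)\nu+(Iv-v).
\]
The projection $\pi$ sends the first bracket exactly to $\tilde\Phi$. The other two terms have $[\,\cdot\,]\le Ch(a+[w])$, and hence so does $\Phi_h-\tilde\Phi$. Taylor's formula gives $[\tilde\Phi-\Phi-Pw]\le C(a+[w])[w]$. Therefore
\begin{equation}\label{eq:Phi}
[\Phi_h-\Phi-Pw]\le C\big((a+\eta)[w]+ha\big).
\end{equation}
In particular $\|\Phi_h-\id\|_\Lip\le C(a+\eta)$, and Lemma~\ref{lem:comp}(i) applies.

Since $\rho_h^+\circ\Phi_h=\rho_hJ_{\Phi_h}$, we have the exact identity
\[
q^+\circ\Phi_h=q+(\log J_{\Phi_h}-\log J_\Phi)+(\log\rho^+\circ\Phi-\log\rho^+\circ\Phi_h).
\]
The derivative of $\log J$ at the identity is the divergence, so the first bracket equals $\dv(\Phi_h-\Phi)+\O((a+\eta)[\Phi_h-\Phi])$. The second is $\O(\gamma|\Phi_h-\Phi|)$. Now \eqref{eq:Phi} gives \eqref{eq:E2}.
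\end{proof}

\subsection{Energy estimate}
\begin{lemma}\label{lem:L2}
The quantity $D=\delta^{-1}(\mu w,w)+\|\nabla w\|^2$ satisfies $D\le C(\|q\|^2+h^2)$. If $[w]\le\eta$, then
\[
\|q^+\|^2+\tfrac14D\le\|q\|^2+C(a+\eta)(\|q\|^2+h^2).
\]
\end{lemma}

\begin{proof}
Write $Z=\|q\|+h$. We have $\|w\|\le C\sqrt{\delta D}$ and, by \eqref{eq:inverse}, $\|[w]\|\le C\sqrt D$. Taking $\phi=w$ in \eqref{eq:E1} gives
\[
|D+(q,\dv Pw)|\le C(\sqrt\delta+\eta)D+C(\gamma\sqrt\delta+\eta)Z\sqrt D\le\tfrac18D+C(a+\eta)Z^2.
\]
By \eqref{eq:div}, $\|\dv Pw\|^2\le(1+C\sqrt\delta)D$. Hence $D\le CZ^2$ and
\[
\|q+\dv Pw\|^2\le\|q\|^2-\tfrac12D+C(a+\eta)Z^2.
\]
In \eqref{eq:E2} we have $\|R\|\le C(\gamma\sqrt{\delta D}+(a+\eta)Z)\le CZ$. Adding $R$ therefore increases the squared norm by at most $CZ\|R\|\le\frac14D+C(a+\eta)Z^2$. Finally, change variables using $J_{\Phi_h}=1+\O(a+\eta)$.
\end{proof}

\section{Weighted estimates for the area error}\label{sec:4}
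Lemma~\ref{lem:L2} does not give the pointwise bound required in \eqref{eq:hyp}. In this section we localize it.

\subsection{Weighted norms}
Let $r=h/\eta$, and assume $r\le r_0$ for a small constant $r_0$. For a center $y_0\in\N$ and $\beta\in\R$, put
\[
\sigma(y)=\big(|y-y_0|^2+r^2\big)^{1/2},\qquad\|g\|_\beta^2=\int\sigma^{-\beta}|g|^2,\qquad\|g\|_{j,\beta}^2=\sum_{i\le j}\|\nabla^ig\|_\beta^2.
\]
The constants in this section, including $r_0$ and $\eta_0$, may depend on the exponents but not on $y_0$ or $r$. No further restriction is placed on $\delta_0$.

We have $|\nabla^j\sigma^{-\beta}|\le C\sigma^{-\beta-j}$ for $j\le2$. Since $r\ge h$, the weight varies by a bounded factor over distances $\O(h)$. Hence $\|[\phi]\|_\beta\le C\|\phi\|_{1,\beta}$ on $V_h$. Likewise, mollifying in charts at scale $h$ and then interpolating gives
\begin{equation}\label{eq:approx}
\inf_{\phi\in V_h}\|\zeta-\phi\|_{1,\beta}\le Ch\|\zeta\|_{2,\beta}.
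\end{equation}

We use one result from harmonic analysis. A classical pseudodifferential operator of order zero is a Calder\'on--Zygmund operator in each chart. It is therefore bounded on $L^2$ with any Muckenhoupt $A_2$ weight, with a bound that depends on the weight only through its $A_2$ constant~\cite{CoFe74,Mill82}. For $|\beta|<d$, the $A_2$ constant of $\sigma^{-\beta}$ is bounded uniformly in $y_0$ and $r$. Consequently, an operator $\mathcal K$ of order $-j$ satisfies
\begin{equation}\label{eq:CZ}
\|\mathcal Kg\|_{j,\beta}\le C\|g\|_\beta\qquad(|\beta|<d,\ j=1,2).
\end{equation}
We also need two Hardy inequalities, uniformly in $r$.

\begin{lemma}\label{lem:hardy}
Let $g\in H^1$. If $\beta<d$, then $\|g\|_\beta\le C\|g\|_{1,\beta-2}$. If $\beta>d$, then $\|g-\bar g\|_\beta\le C\|g\|_{1,\beta-2}$ for some constant $\bar g$.
\end{lemma}

\begin{proof}
The tangent field $Y=\sigma^{-\beta}P(y)(y-y_0)$ satisfies $|Y|\le\sigma^{1-\beta}$ and
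\[
\dv Y=\sigma^{-\beta}\big(d-\beta|y-y_0|^2/\sigma^2+\O(\sigma)\big).
\]
If $\beta<d$, then $\int\dv(g^2Y)=0$ gives $\|g\|_\beta^2\le C\int\sigma^{1-\beta}|g|(|g|+|\nabla g|)$, and the claim follows from the Cauchy--Schwarz inequality.

Let $\beta>d$, and write $B_t=\{y\in\N:|y-y_0|<t\}$. Fix $L$ large and $r_*$ small so that $\dv Y\le-c\sigma^{-\beta}$ on $B_{r_*}\setminus B_{Lr}$, and take $r_0<r_*/L$. Let $\bar g$ be the mean of $g$ over $B_{Lr}$. Since $Y$ points out of $B_{r_*}$, the divergence theorem gives
\[
c\int_{B_{r_*}}\sigma^{-\beta}(g-\bar g)^2\le Cr^{-\beta}\int_{B_{Lr}}(g-\bar g)^2+2\int_{B_{r_*}}\sigma^{1-\beta}|g-\bar g||\nabla g|.
\]
By Poincar\'e's and Young's inequalities, the left-hand side is at most $C\|\nabla g\|_{\beta-2}^2$. This also gives $|\bar g|\le C\|g\|_{1,\beta-2}$. The estimate outside $B_{r_*}$ follows, because $\sigma$ is comparable to one there.
\end{proof}

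\subsection{The principal part of one step}
Let $b(z,\phi)=(\nabla z,\nabla\phi)+(z,\phi)$, and let $R_h$ be the $b$-orthogonal (Ritz) projection onto $V_h$.

\begin{lemma}\label{lem:ritz}
Let $|\alpha|<d$, $\omega=\sigma^{-\alpha}$, $z\in H^1$ and $e=z-R_hz$. Then
\begin{equation}\label{eq:dual}
\|e\|_\alpha\le Ch\|e\|_{1,\alpha}.
\end{equation}
If $\alpha$ is not an integer, then also
\begin{gather}
\|e\|_{1,\alpha}\le C\|z\|_{1,\alpha},\qquad\|e\|_{1,\alpha}^2\le b(z,\omega e)+C\eta\|z\|_{1,\alpha}^2,\label{eq:ritz}\\
\|\psi\|_{1,\alpha}\le C\sup_{0\ne\phi\in V_h}\frac{b(\psi,\phi)}{\|\phi\|_{1,-\alpha}}\qquad\text{for all }\psi\in V_h.\label{eq:infsup}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:CZ}, $\zeta=(1-\Delta)^{-1}(\omega e)$ satisfies $\|\zeta\|_{2,-\alpha}\le C\|e\|_\alpha$. Since $\|e\|_\alpha^2=b(e,\zeta-\phi)$ for every $\phi\in V_h$, estimate \eqref{eq:approx} gives \eqref{eq:dual}.

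By Lemma~\ref{lem:hardy} with $\beta=\alpha+2$, we can write $R_hz=\phi+\bar z$, where $\bar z$ is constant, $\phi\in V_h$, and
\[
\|\phi\|_{\alpha+2}+\|\nabla\phi\|_\alpha+\|\bar z\|_\alpha\le C\|R_hz\|_{1,\alpha}.
\]
Integration by parts and the orthogonality of $e$ to $V_h$ give
\[
b(R_hz,\omega e)=b\big(\omega\phi-I(\omega\phi),e\big)+\big(2(\nabla\phi)\nabla\omega+\phi\Delta\omega+\omega\bar z,\ e\big).
\]
On each simplex,
\[
\|\omega\phi\|_{C^2(T)}\le Cr^{-1}\omega\Big(\sigma^{-1}\sup_T|\phi|+\sup_T|\nabla\phi|\Big).
\]
We estimate the first term by \eqref{eq:interp} and \eqref{eq:inverse}, and the second by \eqref{eq:dual}. As $h/r=\eta$, this yields $|b(R_hz,\omega e)|\le C\eta\|R_hz\|_{1,\alpha}\|e\|_{1,\alpha}$. Estimate \eqref{eq:dual} also gives
\[
\big|b(e,\omega e)-\|e\|_{1,\alpha}^2\big|\le C\eta\|e\|_{1,\alpha}^2,\qquad|b(z,\omega e)|\le C\|z\|_{1,\alpha}\|e\|_{1,\alpha}.
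\]
Therefore
\[
\|e\|_{1,\alpha}^2\le b(z,\omega e)+C\eta\big(\|z\|_{1,\alpha}+\|e\|_{1,\alpha}\big)\|e\|_{1,\alpha},
\]
and both parts of \eqref{eq:ritz} follow for small $\eta$.

For \eqref{eq:infsup}, define $\zeta$ by $b(\zeta,\chi)=(\omega\nabla\psi,\nabla\chi)+(\omega\psi,\chi)$ for all $\chi\in H^1$. By \eqref{eq:ritz} and \eqref{eq:CZ} with exponent $-\alpha$, we have $\|R_h\zeta\|_{1,-\alpha}\le C\|\psi\|_{1,\alpha}$. Since $b(\psi,R_h\zeta)=\|\psi\|_{1,\alpha}^2$, we may take $\phi=R_h\zeta$.
\end{proof}

The next lemma is the central estimate. The first term on its right-hand side has constant close to one, and the second has a less singular weight.

\begin{lemma}\label{lem:key}
Let $0<\alpha<d$ be a non-integer, $q\in L^2$, and $z=(1-\Delta)^{-1}\nabla q$. Then $\|R_hz\|_{1,\alpha}\le C\|q\|_\alpha$ and
\[
\|q+\dv PR_hz\|_\alpha\le(1+C\eta)\|q\|_\alpha+C\|q\|_{\alpha-2}.
\]
\end{lemma}

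\begin{proof}
Let $e=z-R_hz$. By \eqref{eq:CZ} and Lemma~\ref{lem:ritz},
\begin{equation}\label{eq:e}
\|z\|_{1,\alpha}+\|e\|_{1,\alpha}+h^{-1}\|e\|_\alpha\le C\|q\|_\alpha.
\end{equation}
This proves the first claim. For the second, we split
\[
q+\dv PR_hz=\mathcal Kq-\dv Pe,\qquad\mathcal K=1+\dv P(1-\Delta)^{-1}\nabla.
\]
The principal symbol of $\dv P(1-\Delta)^{-1}\nabla$ is $-1$, so $\mathcal K$ has order $-1$. Since $|\alpha-2|<d$, Lemma~\ref{lem:hardy} and \eqref{eq:CZ} give
\[
\|\mathcal Kq\|_\alpha\le C\|\mathcal Kq\|_{1,\alpha-2}\le C\|q\|_{\alpha-2}.
\]

Next apply \eqref{eq:div} with $\chi=\omega$. By \eqref{eq:e} and $|\nabla\omega|\le C\omega/r$, its last term is at most $C\eta\|q\|_\alpha^2$. Using \eqref{eq:ritz} and the definition of $z$, we obtain
\begin{align*}
\|\dv Pe\|_\alpha^2&\le b(z,\omega e)+C\eta\|q\|_\alpha^2\\
&=-(q,\omega\dv Pe)-(q,e\cdot\nabla\omega)+C\eta\|q\|_\alpha^2\\
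&\le\|q\|_\alpha\|\dv Pe\|_\alpha+C\eta\|q\|_\alpha^2.
\end{align*}
Solving this quadratic inequality gives $\|\dv Pe\|_\alpha\le(1+C\eta)\|q\|_\alpha$.
\end{proof}

\subsection{The full step}
We return to the errors $q$ and $w$ of Section~\ref{sec:3}. Taking suprema over all centers $y_0$, define
\[
Q_\beta=\sup_{y_0}\|q\|_\beta,\qquad U_\beta=\sup_{y_0}\|w\|_{1,\beta},\qquad S_\beta=Q_\beta+U_\beta+\delta^{-1}\sup_{y_0}\|w\|_\beta.
\]

\begin{lemma}\label{lem:step}
Let $0<\alpha<d$ be a non-integer. Then $U_\alpha\le C(Q_\alpha+S_{\alpha-2}+h)$. If $[w]\le\eta$, then
\[
Q_\alpha^+\le\big(1+C(a+\eta)\big)Q_\alpha+C(S_{\alpha-2}+h).
\]
\end{lemma}

\begin{proof}
Let $z$ be as in Lemma~\ref{lem:key} and $\psi=w-R_hz$. For $\phi\in V_h$, \eqref{eq:E1} gives
\begin{align*}
|b(\psi,\phi)|&\le C\int\big(\delta^{-1}|w|+|q|+[w]\big)|\phi|+C\int G[\phi]\\
&\le CS_{\alpha-2}\|\phi\|_{2-\alpha}+C\|G\|_\alpha\|\phi\|_{1,-\alpha}.
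\end{align*}
Lemma~\ref{lem:hardy} gives $\|\phi\|_{2-\alpha}\le C\|\phi\|_{1,-\alpha}$, and $\|1\|_\alpha\le C$ because $\alpha<d$. By \eqref{eq:infsup},
\[
\|\psi\|_{1,\alpha}\le C\big(S_{\alpha-2}+(a+\eta)Q_\alpha+\eta U_\alpha+h\big).
\]
Adding $\|R_hz\|_{1,\alpha}\le CQ_\alpha$ and absorbing $\eta U_\alpha$ proves the first claim.

Now write \eqref{eq:E2} as $q^+\circ\Phi_h=(q+\dv PR_hz)+\dv P\psi+R$. Lemma~\ref{lem:hardy} gives $\|w\|_\alpha\le CU_{\alpha-2}$, so
\[
\|\dv P\psi\|_\alpha+\|R\|_\alpha\le C\big((a+\eta)Q_\alpha+S_{\alpha-2}+h\big).
\]
By Lemma~\ref{lem:key}, $\|q^+\circ\Phi_h\|_\alpha$ obeys the asserted bound. Let $\sigma^+$ be the weight centered at $\Phi_h(y_0)$. Since $\|\Phi_h-\id\|_\Lip\le C(a+\eta)$, both $J_{\Phi_h}$ and $(\sigma^+\circ\Phi_h)/\sigma$ equal $1+\O(a+\eta)$. Change variables and take the supremum over $y_0$, using that $\Phi_h$ is onto.
\end{proof}

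\section{Bijectivity and convergence}\label{sec:5}
In this section we show that \eqref{eq:hyp} propagates along the iteration, and we draw the consequences.

\subsection{Geometric control and convergence of the maps}
Set $\ell=\lceil d/2\rceil$ and $m=2\ell+d/2$, so that $m=3$ for surfaces. Given $0<\epsilon<1/2$, an integer $K\ge1/\delta$ and an initial error $\theta\ge h$, define
\begin{equation}\label{eq:Theta}
\Theta=K^m\,(h/h_{\min})^{d/2}\,h^{-\epsilon}\,\theta.
\end{equation}

\begin{lemma}\label{lem:induction}
Given $\kappa_0$, there are $\kappa$ and $\delta_0$, and for each $\epsilon$ there are $c,C>0$, with the following property. Suppose that $f_h^{(0)}$ is $\kappa_0$-regular, $\|q^{(0)}\|_{L^\infty}\le\kappa_0\theta$, $\delta\le\delta_0$ and $\Theta\le c$. Then, for $0\le k\le K$, the iterate $f_h^{(k)}$ is well defined and $\kappa$-regular, and
\[
\|q^{(k)}\|\le C\theta,\qquad\|q^{(k)}\|_{L^\infty}+\|w^{(k)}\|_\Lip+\|\Phi_h^{(k)}-\Phi^{(k)}\|_\Lip\le C\Theta/K.
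\]
At each of these steps, \eqref{eq:hyp} and $[w]\le\eta$ hold for a suitable $\eta$.
\end{lemma}

\begin{proof}
We first choose the constants. Theorem~\ref{thm:smooth} gives $\sum_k\|\nabla(\Phi^{(k)}-\id)\|_{L^\infty}\le C_1$ for all $\delta\le\delta_1$. Put $\kappa=\kappa_0e^{4C_1+1}$, and let $\delta_0$ be the threshold in \eqref{eq:hyp} for this $\kappa$. Consider the non-integer exponents
\[
\alpha_i=d-2\epsilon-2(\ell-i),\qquad\alpha_0<0<\alpha_1<\dots<\alpha_\ell<d.
\]
Set $\eta=c_*/K$. We take $c_*$ below the thresholds $\eta_0$ for these exponents, and so small that $2Cc_*\le1$ for the constant in the singular value bound of Lemma~\ref{lem:E2}. The constant $c$ is chosen last. Since $Kh\le\Theta\le c$, we may assume $h\le\min(\delta,\eta)$ and $r=Kh/c_*\le r_0$.

Let $k\le K$. Suppose that $f_h^{(j)}$ is $\kappa$-regular for $j\le k$, and that $|q^{(j)}|\le\eta$ and $[w^{(j)}]\le\eta$ for $j<k$. This holds for $k=0$. The sum of $a+\eta$ over all $K$ steps is bounded, so Lemma~\ref{lem:L2} and Gronwall's inequality give
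\[
\max_{j\le k}\|q^{(j)}\|^2+\sum_{j<k}D^{(j)}\le C\theta^2.
\]
The weight $\sigma^{-\alpha_0}$ is bounded and $1/\delta\le K$. Hence
\[
\sum_{j<k}S_{\alpha_0}^{(j)}\le C\sum_{j<k}\Big(\theta+\sqrt{D^{(j)}/\delta}\Big)\le CK\theta.
\]
For $1\le i\le\ell$, Lemma~\ref{lem:step} and Gronwall's inequality give
\[
\max_{j\le k}Q_{\alpha_i}^{(j)}\le C\Big(K\theta+\sum_{j<k}S_{\alpha_{i-1}}^{(j)}\Big),\qquad
S_{\alpha_i}^{(j)}\le CK\big(Q_{\alpha_i}^{(j)}+S_{\alpha_{i-1}}^{(j)}+h\big)\quad(j<k).
\]
By induction on $i$,
\begin{equation}\label{eq:levels}
\max_{j\le k}Q_{\alpha_i}^{(j)}\le CK^{2i-1}\theta,\qquad\sum_{j<k}S_{\alpha_i}^{(j)}\le CK^{2i+1}\theta.
\end{equation}

Now fix a simplex $T$ of the $k$th image mesh and place the center $y_0$ in it. Then $\sigma\le Cr$ on $T$, so every function $g$ satisfies
\begin{equation}\label{eq:point}
\Big(\frac1{|T|}\int_T|g|^2\Big)^{1/2}\le Ch_{\min}^{-d/2}r^{\alpha_\ell/2}\|g\|_{\alpha_\ell}\le CK^{d/2}(h/h_{\min})^{d/2}h^{-\epsilon}\|g\|_{\alpha_\ell}.
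\end{equation}
The oscillation of $q^{(k)}$ on $T$ is $\O(h)$, because $\rho_h=J_\tau(1+\O(h^2))$ there. Thus \eqref{eq:levels} and \eqref{eq:point} give $\|q^{(k)}\|_{L^\infty}\le C\Theta/K$, which is at most $\eta$ if $c$ is small.

Hence \eqref{eq:hyp} holds at step $k$, and the first assertions of Lemmas~\ref{lem:L2} and~\ref{lem:step} apply there. They give $S_{\alpha_0}^{(k)}\le CK\theta$ and then, successively for $i=1,\dots,\ell$,
\[
U_{\alpha_i}^{(k)}\le CK^{2i-1}\theta,\qquad S_{\alpha_i}^{(k)}\le CK^{2i}\theta.
\]
By \eqref{eq:inverse} and \eqref{eq:point}, $[w^{(k)}]\le C\Theta/K\le\eta$.

Lemma~\ref{lem:E2} now gives the bound on $\Phi_h^{(k)}-\Phi^{(k)}$ and shows that $\pi\circ f_h^{(k+1)}$ is an orientation-preserving homeomorphism. In step $j$, lengths within a simplex change by a factor between $1-x_j$ and $1+x_j$, where $x_j\le1/2$ and $\sum_{j<K}x_j\le2C_1+1/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the map $f_h^{(k+1)}$ is $\kappa$-regular if $k<K$. No constant depends on $k$, so the induction is complete.
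\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There are $\delta_0,\lambda,\kappa>0$, depending only on $\M,\N,f_0$ and $C_{\rm sh}$, and for each $\epsilon\in(0,1/2)$ there are $c,C>0$, such that the following holds. Let $\Mh$ satisfy Assumption~\ref{ass:mesh}, let $f_h^{(0)}$ be any simplicial map with vertices on $\N$, and put
\[
\theta=h+\|f_h^{(0)}-f_0\|_{W^{1,\infty}(\M)}.
\]
Suppose that $\delta\le\delta_0$, $K\ge1/\delta$, and that $\Theta$ in \eqref{eq:Theta} is at most $c$. Then, for $0\le k\le K$, the iterates of \eqref{eq:alg} are $\kappa$-regular. In particular, they are PL homeomorphisms onto uniformly shape-regular meshes. Moreover,
\begin{align}
\|f_h^{(k)}-f^{(\infty)}\|_{W^{1,\infty}(\M)}+\|J_{f_h^{(k)}}-1\|_{L^\infty(\Mh)}&\le C\big(\Theta+e^{-\lambda k\delta}\big),\label{eq:main1}\\
\|J_{f_h^{(k)}}-1\|_{L^2(\Mh)}&\le C\big(\theta+e^{-\lambda k\delta}\big),\label{eq:main2}
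\end{align}
where $f^{(\infty)}$ is the area-preserving diffeomorphism of Theorem~\ref{thm:smooth}.
\end{theorem}

\begin{proof}
As in \eqref{eq:nu}, $\pi_\M$ changes the metric by $\O(h^2)$. The map $\pi\circ f_h^{(0)}\circ f_0^{-1}$ is within $C\theta$ of the identity in $\Lip$, and $\theta\le c$. By Lemma~\ref{lem:comp}(i), the hypotheses of Lemma~\ref{lem:induction} hold with $\kappa_0$ depending only on the data. This gives $\kappa$-regularity.

By \eqref{eq:nu}, $\|f_h^{(k)}-\pi\circ f_h^{(k)}\|_\Lip\le Ch$. Lemmas~\ref{lem:comp}(ii) and~\ref{lem:induction} give
\[
\|\pi\circ f_h^{(k)}-f^{(k)}\|_\Lip\le C(\theta+k\Theta/K)\le C\Theta.
\]
Finally, $\log J_{f_h^{(k)}}=(q^{(k)}+\log\rho^{(k)})\circ\pi\circ f_h^{(k)}+\O(h^2)$. Both estimates now follow from Lemma~\ref{lem:induction} and Theorem~\ref{thm:smooth}.
\end{proof}

\begin{corollary}\label{cor:rates}
Let the meshes be quasi-uniform, let $f_h^{(0)}$ interpolate $f_0$, and put $k_1=\lceil\log(1/h)/(\lambda\delta)\rceil$. The following hold for each $\epsilon>0$ and all sufficiently small $h$.
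\begin{enumerate}
\item[\textup{(i)}] Fix $\delta\le\delta_0$. All iterates with $k\le\log^2(1/h)$ are $\kappa$-regular, and those among them with $k\ge k_1$ satisfy
\[
\|f_h^{(k)}-f^{(\infty)}\|_\Lip+\|J_{f_h^{(k)}}-1\|_{L^\infty}\le Ch^{1-\epsilon},\qquad\|J_{f_h^{(k)}}-1\|_{L^2}\le Ch.
\]
\item[\textup{(ii)}] If $\delta=h^{1/(m+1)}$, then $f_h^{(k_1)}$ is $\kappa$-regular and approximates the limit of the continuous flow:
\[
\|f_h^{(k_1)}-f_\infty\|_\Lip\le Ch^{1/(m+1)-\epsilon}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\theta\le Ch$. Apply Theorem~\ref{thm:main} with a smaller $\epsilon$, taking $K=\lceil\log^2(1/h)\rceil$ in (i) and $K=k_1$ in (ii). In (ii), also use $\|f^{(\infty)}-f_\infty\|_{C^1}\le C\delta$.
\end{proof}

The initial map need not be an interpolant. For fixed $\delta$ and quasi-uniform meshes, Theorem~\ref{thm:main} applies to any initialization that converges in $\Lip$ to a smooth diffeomorphism at some algebraic rate.

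\subsection{Stopping criterion}
The experiments in~\cite{LiSY26} stop when the energy decrease is small. To justify such a test, we first show that the energy decreases for mesh-independent steps. Here we reduce $\delta_0$ and $\eta_0$ once more if necessary.

\begin{lemma}\label{lem:descent}
Assume \eqref{eq:hyp} and $[w]\le\eta$, and let $\mathcal D=\delta^{-1}\langle MW_h,W_h\rangle+\langle L_\rS W_h,W_h\rangle$. Then $E_\rS(f_h)-E_\rS(f_h^+)\ge\mathcal D/2$.
\end{lemma}

\begin{proof}
We have $\|W_h\|^2\le C\delta\mathcal D$, $\|[W_h]\|^2\le C\mathcal D$ and $[W_h]\le C(a+\eta)$. Put $V=PW_h$. The vertex displacement is $p=IV+p'$, where $[p']\le C[W_h]\sup_T|W_h|$ on each $T$. By \eqref{eq:discrete},
\[
\langle L_\rS\f,p\rangle=\langle\g_{T\N},W_h\rangle+\O\Big(\int[p']\Big)=-\mathcal D+\O(\sqrt\delta\,\mathcal D).
\]
On a flat image simplex, let $F$ be the differential of $p$ and $A$ its tangential part. The square of the area of this simplex is multiplied by
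\[
\det(1+A+A^\top+F^\top F)=1+2\tr A+2(\tr A)^2-\tr A^2-|A|^2+|F|^2+\O(|F|^3).
\]
Use $|A|^2\ge\tr A^2$, multiply by $J_\tau|f_h(\tau)|$, and sum over $\tau$. Since $F=\nabla V+\O((a+\eta)[W_h])$ and $J_\tau=\rho+\O(\eta)$, we obtain
\begin{align*}
E_\rS(f_h^+)-E_\rS(f_h)\le{}&2\langle L_\rS\f,p\rangle+\int\rho|\nabla V|^2\\
&+2\int\rho\big((\dv V)^2-\tr(\nabla V\nabla V)\big)+C(a+\eta)\mathcal D.
\end{align*}
By \eqref{eq:null} and \eqref{eq:matrix}, the right-hand side is at most $\big(-1+C(\sqrt\delta+\eta)\big)\mathcal D$.
\end{proof}

\begin{theorem}\label{thm:stop}
In the setting of Corollary~\textup{\ref{cor:rates}(i)}, let $k_*$ be the first index with
\[
E_\rS(f_h^{(k_*)})-E_\rS(f_h^{(k_*+1)})\le h^2,
\]
and let $f_h^*=f_h^{(k_*)}$. For small $h$, the map $f_h^*$ is $\kappa$-regular, and
\[
k_*\le k_1+C,\qquad\|J_{f_h^*}-1\|_{L^2(\Mh)}\le Ch,\qquad\big|E_\rS(f_h^*)-|\M|\big|\le Ch^2,
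\]
where $C$ may depend on $\delta$. Moreover, $f_h^*\to f^{(\infty)}$ in $\Lip$ as $h\to0$.
\end{theorem}

\begin{proof}
For a $\kappa$-regular map, \eqref{eq:nu} shows that the source and image meshes both have area $|\M|+\O(h^2)$. Hence
\begin{equation}\label{eq:gap}
E_\rS(f_h)=|\M|+\|J_{f_h}-1\|_{L^2(\Mh)}^2+\O(h^2).
\end{equation}
For $k_1\le k\le\log^2(1/h)$ the energy thus stays in an interval of length $Ch^2$. It cannot fall by more than $h^2$ in more than $C$ consecutive steps there, so $k_*\le k_1+C$.

At step $k_*$, Lemma~\ref{lem:descent} gives $\mathcal D\le2h^2$. By \eqref{eq:discrete} and the Cauchy--Schwarz inequality, $|\langle\g_{T\N},\phi\rangle|\le Ch\|\phi\|_{H^1}$ on $V_h$. With \eqref{eq:force} and $\|q\|\le Ch$, this becomes
\[
|(\nabla\rho,\phi)|\le Ch\|\phi\|_{H^1},\qquad\rho=\rho^{(k_*)}.
\]
The inequality extends from $V_h$ to $H^1$, since $\|\phi-R_h\phi\|\le Ch\|\phi\|_{H^1}$ by \eqref{eq:dual} with $\alpha=0$. Let $\bar\rho$ be the mean of $\rho$, and take $\phi=\nabla\Delta^{-1}(\rho-\bar\rho)$. We get $\|\rho-\bar\rho\|\le Ch$. As $1$ is the mean of $\rho$ for the weight $1/\rho$, also $\|\rho-1\|\le Ch$. Together with $\|q\|\le Ch$ and \eqref{eq:gap}, this proves the other two bounds.

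Finally, $\|f_h^*-f^{(k_*)}\|_\Lip\to0$ by the proof of Theorem~\ref{thm:main}. Any sequence of meshes with $h\to0$ has a subsequence on which $k_*$ tends to infinity or is constant. In the first case $f^{(k_*)}\to f^{(\infty)}$. In the second case $\rho^{(k_*)}=1$, so $f^{(k_*)}=f^{(\infty)}$.
\end{proof}

By~\cite[Section~4.3]{LiSY26}, the infimum of $E_\rS$ over $\mathcal A_h$ is $|\M|+\O(h^2)$. The algorithm therefore solves that nonconvex constrained problem to within $\O(h^2)$ without imposing its constraints on the image mesh.

\subsection{Extension to surfaces with boundary}
In this subsection $\M\subset\R^3$ is a smooth topological disk of area $2\pi$. Let $f_0$ be an orientation-preserving diffeomorphism onto the closed upper hemisphere $\bS^2_+$ with $J_{f_0}=1$ near $\partial\M$. Any diffeomorphism can be given this property by reparameterizing the meridians near the equator. Let $\Mh$ be quasi-uniform and satisfy the conditions of~\cite[Section~4.1]{LiSY26} for meshes with boundary. We run \eqref{eq:alg} with $\N=\bS^2$ from the interpolant of $f_0$, replacing the equation for the third component of $\y_i$ by $\y_i^3=0$ at boundary vertices.

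\begin{corollary}\label{cor:disk}
For fixed sufficiently small $\delta$ and all small $h$, the map $\pi\circ f_h^{(k_1)}$ is a homeomorphism from $\Mh$ onto $\bS^2_+$. The estimates of Corollary~\textup{\ref{cor:rates}(i)} hold on $\Mh$, with $f^{(\infty)}$ replaced by the interpolant of an area-preserving $C^2$ diffeomorphism $\M\to\bS^2_+$. Applying the Lambert projection $\mathcal L(y)=\sqrt{2/(1+y^3)}\,(y^1,y^2)$ to the vertices gives a PL homeomorphism onto a polygon inscribed in a disk, with the same bounds on area distortion.
\end{corollary}

\begin{proof}
By~\cite[Sections~4.2 and~4.3]{LiSY26}, the interpolant has singular values bounded above and below, its area ratio is within $Ch$ of that of $f_0$, and $\pi\circ f_h^{(0)}$ is injective. Boundary edges project into the equator, so the image of $\pi\circ f_h^{(0)}$ is $\bS^2_+$.

Glue two copies of $\Mh$ along the boundary, and extend $f_h^{(0)}$ and $\rho_0$ by reflection in the equatorial plane. The extended $\rho_0$ is smooth and $\int\rho_0^{-1}=4\pi$. Thus Lemma~\ref{lem:induction} applies to the doubled mesh with $\theta=h$.

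The iteration \eqref{eq:alg} preserves the reflection symmetry, and its restriction to $\Mh$ is the stated scheme. The maps $\Phi_h^{(k)}$ and $\Phi^{(k)}$ commute with the reflection and are close to the identity, so they preserve $\bS^2_+$. By Theorem~\ref{thm:smooth}, the compositions of the $\Phi^{(k)}$ converge to a $C^2$ diffeomorphism $\Xi$ such that $\Xi\circ f_0$ is area-preserving. By Lemma~\ref{lem:comp}(ii), the composition of the first $k_1$ maps $\Phi_h^{(k)}$ is within $Ch^{1-\epsilon}$ of $\Xi$ in $\Lip$. Also, $\Xi\circ\pi\circ f_h^{(0)}$ is within $Ch$ of the interpolant of $\Xi\circ f_0$. The estimates follow as in Theorem~\ref{thm:main}.

Finally, $\mathcal L$ is a smooth area-preserving bi-Lipschitz map from $\bS^2_+$ onto a disk. By \eqref{eq:interp}, $I\mathcal L-\mathcal L$ has Lipschitz constant $\O(h)$ on $\bS^2_+$. Hence $I\mathcal L$ is injective and has area ratio $1+\O(h)$.
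\end{proof}

\section{Conclusion and discussion}\label{sec:6}
On fine meshes, the discrete authalic flow produces a bijective, shape-regular and almost first-order accurate area-preserving parameterization in logarithmically many linear solves. The shapes of the triangles are controlled by the quasi-implicit step, although the energy does not see them. The term $\delta L_\rS$ in \eqref{eq:alg} bounds the gradient of the displacement error by the area error, and Lemma~\ref{lem:key} keeps the area error from concentrating. The argument uses no discrete maximum principle and no sign condition on the cotangent weights, which is why it also covers volume-preserving maps in higher dimensions.

The results have limits. The thresholds for $\delta$ and $h$ depend on the initial diffeomorphism and are not explicit. For quasi-uniform surface meshes, Theorem~\ref{thm:main} covers up to $h^{-1/3+\epsilon}$ steps. This is far more than convergence requires, but it does not describe the limit $k\to\infty$ on a fixed mesh, and it does not give bijectivity for the very small time steps of~\cite{Liu26b}. We have not optimized the exponent $m$ or analyzed the line search used in practice. Finally, Corollary~\ref{cor:disk} concerns the hemispherical scheme with a normalized initial map. The corresponding question for the planar Algorithm~2 of~\cite{LiSY26} remains open.

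\end{document}
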